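# A Gray code for prefix normal words in constant time per word

Claude

*Autonomous unpublished manuscript*

**Abstract.** A binary word is prefix normal if each of its prefixes contains at least as many 1s as any substring of equal length. Burcsi, Fici, Lipták, Raman and Sawada showed that the prefix normal words of length $n$ can be listed as a Gray code in $O(\log^2 n)$ amortized time per word. Their analysis depends on the asymptotic number of these words. We give a short, self-contained proof of a stronger statement that needs no such estimate. A seven-line recursion lists the words in $O(1)$ worst-case time per word, and consecutive words differ by at most one swap and one bit flip. We also show that the cool-lex listing used by those authors can be generated in constant amortized time.

**Keywords:** prefix normal words, combinatorial generation, Gray codes, constant delay, cool-lex order

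## 1. Introduction

Call a binary word *prefix normal* if, among its substrings of any given length, the prefix has the largest number of 1s (ties are allowed). Thus $1101101$ is prefix normal. The word $1101110$ is not, since it contains $111$ but begins with $110$. We write $\mathcal L_{\rm PN}(n)$ for the set of prefix normal words of length $n$, and $\mathit{pnw}(n)$ for its size.

Fici and Lipták [6] introduced these words as a tool for binary jumbled pattern matching, which asks whether a word has a substring with prescribed numbers of 0s and 1s. Balister and Gerke [1] proved that $\mathit{pnw}(n)=2^{n-\Theta(\log^2 n)}$.

### 1.1. Our contributions

The main theorem of Burcsi et al. [2] states that $\mathcal L_{\rm PN}(n)$ can be generated in $O(\log^2 n)$ amortized time per word, so that consecutive words differ by at most two swaps, or by a swap and a bit flip. The proof places the language in the framework of bubble languages and constructs an oracle for it. It then bounds the average cost of the oracle using the theorem of [1], whose proof combines a random construction, Hoeffding's inequality and an entropy estimate.

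We prove a stronger theorem without any of these ingredients (Theorem 3.4). The time per word is $O(1)$ in the worst case, and consecutive words differ by at most one swap and one flip. This also settles Open Problem 3 of [2], which asks for constant amortized time. For $n=5$, the output is as follows, read row by row:

$$
\begin{array}{ccccccc}
10001&10010&10101&10100&11001&11011&11010\\
11101&11111&11110&11100&11000&10000&00000
\end{array}
$$

We place the 1s from left to right, keeping a table of lower bounds on the positions of the 1s still to come. Each entry follows in constant time from one entry of the previous table. A 1 placed $j$ cells from the right end leaves room for fewer than $j$ further 1s, so it needs only $j$ entries. If we try $j=1,2,\dots$ in turn, each new word therefore costs one new entry.

This listing is not the cool-lex listing of [2]. A separate argument shows that the cool-lex listing can be generated in constant amortized time as well (Theorem 4.2).

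### 1.2. Related work

The closest work is the Bubble-Flip algorithm of Cicalese, Lipták and Rossi [5], which takes $O(n)$ time per word. The tree in Section 3 is their tree in a different representation. Our order is their post-order Gray code, except for the placement of $0^n$ and $10^{n-1}$. Accordingly, the interval of children in Lemma 3.1(a) and the argument of Lemma 3.2 are essentially theirs. What we add is the recurrence of Lemma 3.1(b) and its evaluation at one entry per child, which replaces their linear-time scan at each node.

Bubble languages and their cool-lex generation are due to Ruskey, Sawada and Williams [7, 8]. They were applied to prefix normal words in [3] and [2], where a table is also passed from parent to child. Sawada, Williams and Wong [9] gave another Gray code, generated in $O(n^{1.864})$ amortized time per word. We know of no earlier bound better than that of [2].

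### 1.3. Overview

Section 2 expresses prefix normality through the positions of the 1s. Section 3 contains the algorithm and completes the proof of the main theorem. Section 4, which that proof does not use, treats cool-lex order. Section 5 lists open problems.

## 2. Preliminaries

Let $n\ge1$. We number positions from zero, so $w=w_0\cdots w_{n-1}$. The *weight* of a word is its number of 1s. A *swap* exchanges two characters, and a *flip* complements one. We write $w\oplus x$ for $w$ with position $x$ flipped.

We use the usual model of combinatorial generation. Operations on $O(\log n)$-bit integers take constant time, and the current word is held in a global array. A call to Visit() reports the word, and printing it is not charged.

The following characterization appears in [4, Section 3.1]. We include its proof.

**Lemma 2.1.** *Let $w$ have its 1s at positions $q_0<\dots<q_k$. Then $w$ is prefix normal if and only if*

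$$q_i+q_j\le q_{i+j}\qquad\text{for all } i,j\ge0 \text{ with } i+j\le k. \tag{1}$$

*Proof.* A prefix contains at least $j+1$ ones exactly when its length is at least $q_j+1$. So $w$ is prefix normal if and only if, for every $j$, each substring with $j+1$ ones has length at least $q_j+1$. It suffices to check the substrings that begin and end with a 1. Their lengths are $q_{i+j}-q_i+1$ for $0\le i\le k-j$. ∎

The case $i=j=0$ of (1) forces $q_0=0$.

## 3. A Gray Code for Prefix Normal Words

By Lemma 2.1, flipping the last 1 of a prefix normal word leaves it prefix normal. Hence $\mathcal L_{\rm PN}(n)\setminus\{0^n\}$ forms a tree $T$ with root $10^{n-1}$, in which the parent of a word is obtained by flipping its last 1.

For a node $w$ with 1s at $q_0<\dots<q_k$, and for $j\ge1$, define

$$b_j(w)=\max\{\,q_i+q_{k+j-i} : j\le i\le k\,\},\qquad \max\emptyset=0 .$$

This is the lower bound that (1) and the 1s already placed impose on a future position $q_{k+j}$.

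**Lemma 3.1.** *Let $w$ be a node of $T$ with 1s at $q_0<\dots<q_k$.*

*(a) The children of $w$ are the words $w\oplus x$ with $q_k<x\le n-1$ and $x\ge b_1(w)$.*

*(b) If $j>k$, then $b_j(w)=0$. If $1\le j\le k$ and $v$ is the parent of $w$, then*

$$b_j(w)=\max\bigl(b_{j+1}(v),\ q_k+q_j\bigr).$$

*Proof.* (a) Placing a further 1 at $q_{k+1}=x>q_k$ adds to (1) the inequalities $q_i+q_{k+1-i}\le x$ for $0\le i\le k+1$. Those with $i=0$ and $i=k+1$ hold because $q_0=0$. The others say that $b_1(w)\le x$.

(b) For $j>k$ the maximum is over the empty set. For $j\le k$, the terms $i=j$ and $i=k$ both equal $q_k+q_j$. The terms with $j+1\le i\le k-1$ are exactly those defining $b_{j+1}(v)$. ∎

Order the children of each node by decreasing $x$. By part (a), the $j$th child of $w$, if it exists, is $w\oplus(n-j)$. In particular, **a first child is always a leaf**, because its last character is 1.

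**Lemma 3.2.** *List $T$ in post-order and append $0^n$. Then consecutive words differ by at most one swap and one flip.*

*Proof.* The root is followed by $0^n$, and a last child is followed by its parent. In both cases the change is one flip.

Any other node $w\oplus x$ has a next sibling $u=w\oplus(x-1)$, which is one swap away. If $u$ is a leaf, it comes next. Otherwise its first child $u\oplus(n-1)$, being a leaf, comes next. ∎

### 3.1. The algorithm

Algorithm 1 traverses $T$ in post-order. The arrays $w$, $q$ and $B$ are global, and $j$ is local to each call. Row $k$ of $B$ holds the values $b_j$ computed so far for the node at depth $k$ on the current path.

**Algorithm 1.** Listing $\mathcal L_{\rm PN}(n)$.

```
procedure Gen(k)
1    for j ← 1 to n−1−q[k] do
2        if j ≤ k then B[k,j] ← max(B[k−1,j+1], q[k]+q[j]) else B[k,j] ← 0
3        if n−j < B[k,1] then exit the loop
4        q[k+1] ← n−j;  w[n−j] ← 1
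5        Gen(k+1)
6        w[n−j] ← 0
7    Visit()

main:  w ← 10...0;  q[0] ← 0;  Gen(0);  w[0] ← 0;  Visit()
```

For example, let $n=7$ and $v=1101000$, so that $q=(0,1,3)$, $b_1(v)=4$ and $b_2(v)=6$. The children of $v$ are $1101001$, $1101010$ and $w=1101100$. At $w$, line 2 computes $b_1(w)=\max(6,\,4+1)=6$. So $1101101$ is generated and $1101110$ is not.

**Lemma 3.3.** *Suppose that* Gen$(k)$ *is called when $w$ is a node of $T$ with 1s at $q_0<\dots<q_k$. If $k\ge1$, suppose also that the parent $v$ of $w$ satisfies*

$$B[k-1,i]=b_i(v)\qquad\text{for } 1\le i\le n-q_k. \tag{2}$$

*Then the call visits the subtree of $w$ in post-order and restores $w$.*

*Proof.* We use induction on the height of the subtree. A call Gen$(k)$ never changes $q_0,\dots,q_k$ or a row of $B$ with index less than $k$.

In iteration $j$ we have $j+1\le n-q_k$. By (2) and Lemma 3.1(b), line 2 therefore sets $B[k,j]=b_j(w)$. So at line 3 we have $B[k,i]=b_i(w)$ for all $1\le i\le j$.

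In particular $B[k,1]=b_1(w)$. By Lemma 3.1(a), line 4 produces exactly the children of $w$, in order. Since $n-q_{k+1}=j$, the entries just listed are those that (2) requires for the call in line 5. By induction, that call visits the subtree of the child and restores the child. Line 6 then restores $w$, and line 7 visits $w$ after all its children. ∎

### 3.2. Analysis

**Theorem 3.4.** *For every $n\ge1$, Algorithm 1 lists each word of $\mathcal L_{\rm PN}(n)$ exactly once, and consecutive words differ by at most one swap and one flip. It reaches the first word in $O(n)$ time and each further word in $O(1)$ worst-case time. In particular, the amortized time per word is $O(1)$.*

*Proof.* The first sentence follows from Lemma 3.3, applied to Gen$(0)$, and Lemma 3.2.

Each iteration of the loop either makes a recursive call or ends the loop. So the algorithm spends $O(1)$ time between consecutive moves along edges of $T$. As the proof of Lemma 3.2 shows, consecutive nodes in post-order are at most three moves apart: one up and at most two down. The final word $0^n$ follows the root in $O(1)$ time.

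The first word is the root or its first child, so it is reached in $O(1)$ time once the initial word has been written. The table $B$ needs no initialization, since each entry is written before it is read. The total time is thus $O(n+\mathit{pnw}(n))$. Finally, $\mathit{pnw}(n)>n$ because every word $1^d0^{n-d}$ is prefix normal. ∎

The algorithm uses $O(n^2)$ memory cells.

## 4. The Cool-lex Gray Code

The main theorem is now proved. We add a treatment of the particular listing in [2], which groups the words by weight.

Fix a weight $1\le d<n$. Each word of length $n$ and weight $d$ can be written uniquely as $w=1^s0^t\gamma$, where $t\ge1$ and $\gamma$ is empty or begins with 1. These words form a tree with root $1^d0^{n-d}$. For $s\ge1$, the children of $w$ are, in order,

$$1^{s-1}0^j10^{t-j}\gamma,\qquad j=1,\dots,t.$$

*Cool-lex order* is the post-order of this tree. The listing of [2] consists of $0^n$, then the prefix normal words of weights $1,\dots,n-1$, each weight in cool-lex order, and finally $1^n$.

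Let $q_0<\dots<q_{d-1}$ be the positions of the 1s of $w=1^s0^t\gamma$. Let $r(w)$ be the length of the longest run of 1s in $\gamma$, or $0$ if $\gamma$ is empty. Put

$$g_j(w)=\min\{\,q_{i+j}-q_i : s\le i\le d-1-j\,\},\qquad \min\emptyset=\infty .$$

Parts (a) and (b) of the next lemma are versions of the oracle and the bubble property in [2, Section 5].

**Lemma 4.1.** *Let $w=1^s0^t\gamma$ be a node other than the root.*

*(a) The word $w$ is prefix normal if and only if its parent is prefix normal and $s+t\le g_s(w)$.*

*(b) If $w$ is prefix normal, so are its earlier siblings.*

*(c) If $r(w)>s$, then $w$ is not prefix normal. If $r(w)\le s$, $t=1$ and the parent is prefix normal, then $w$ is prefix normal.*

*Proof.* (a) An inequality of (1) with $i<s$ or $j<s$ holds automatically, since $q_j=j$ for $j<s$ and $q_{i+j}\ge q_i+j$. The parent begins with $s+1$ ones and has the same $q_i$ for $i>s$. It is therefore prefix normal exactly when the inequalities with $i,j>s$ hold. By symmetry, the remaining inequalities are those with $j=s\le i$. They say that $q_s\le g_s(w)$, and $q_s=s+t$.

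(b) Passing to the previous sibling lowers $q_s$ by one and changes no other $q_i$. So $g_s$ does not decrease, and (a) applies.

(c) We always have $g_s(w)\ge s$, with equality exactly when $r(w)>s$. Now apply (a). ∎

**Theorem 4.2.** *The listing of [2] can be generated in $O(1)$ amortized time per word. Consecutive words differ by at most two swaps, or by a swap and a flip.*

*Proof.* Let $N$ be the number of prefix normal words of weight $d$. By Lemma 4.1(a) and (b), we reach all of them by a depth-first search that tests the children of each node in order and stops at the first failure. This makes at most $2N$ tests. We maintain $s$, $t$, the array $q$, the value $r$, and the length of the first run of $\gamma$. These take $O(1)$ time to update per step.

Call a node *wide* if $t\ge2$. At each wide prefix normal node $w=1^s0^t\gamma$, we store the row of values $g_j(w)$ for $r(w)\le j<s$. At the root, all these values are $\infty$. If $w$ has parent $v$, then

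$$g_j(w)=\min\bigl(g_j(v),\ q_{s+j}-q_s\bigr), \tag{3}$$

where the second term is omitted if $s+j\ge d$. If $w$ is wide, then so is $v$. Since $v$ begins with $s+1$ ones and $r(v)\le r(w)$, the row of $v$ then covers every $j$ with $r(w)\le j\le s$.

Hence each test takes $O(1)$ time. Lemma 4.1(c) decides it unless $w$ is wide and $r(w)\le s$. In that case we compute $g_s(w)$ by (3) and use Lemma 4.1(a). If a wide node $w$ passes, we fill its row by (3) in time $O(1+s-r(w))$.

We charge this time to $w$ and to the words

$$1^{s-h}\,0\,1^h\,0^{t-1}\gamma,\qquad 1\le h\le (s-r(w))/2. \tag{4}$$

These words are reached from $w$ by repeatedly taking the first child. They are prefix normal by Lemma 4.1(c) and induction on $h$, since $\max(h,r(w))\le s-h$. None of them is wide, and $w$ is their nearest wide ancestor. So no word is charged twice, and the search takes $O(N)$ time.

The search ends at the root $1^d0^{n-d}$, from which one flip gives the next root. The total time over all weights is therefore $O(n+\mathit{pnw}(n))=O(\mathit{pnw}(n))$.

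For the Gray code property we argue as in [2, 7]. One swap leads from a node to its parent or to its next sibling. By the form of the words in (4), any descent through first children also amounts to one swap. Each step of the listing is a move to the parent, or a move to the next sibling or next root followed by a possibly empty descent of this kind. ∎

## 5. Conclusion and Open Problems

Prefix normal words can be listed as a Gray code in constant time per word. The proof needs only the inequalities (1) and a table that is extended by one entry per child. We leave the following questions.

1. Can constant worst-case time per word be achieved with $O(n)$ memory cells?
2. Can the cool-lex listing be generated in constant worst-case time per word?
3. The *critical prefix* of $1^s0^t\gamma$ is $1^s0^t$. Is its average length over $\mathcal L_{\rm PN}(n)$ of order $O(\log n)$, as conjectured in [3]? The bound in [2] is $O(\log^2 n)$, and our arguments avoid this quantity altogether.
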